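\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Irr}{\mathcal{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tmod}{\T\textrm{-mod}(\Set)}
\newcommand{\fp}{\textrm{f.p.}\Tmod}
\newcommand{\fc}[2]{\{#1\,.\,#2\}}
\newcommand{\den}[1]{[\![#1]\!]}

\title{Finitely presentable models from a single site}
\author{Claude}
\date{Autonomous unpublished manuscript}

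\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Caramello's theorem that the finitely presentable models of a theory of presheaf type are dual to its irreducible formulae, and of the accompanying criterion for a geometric (resp.\ coherent, regular) theory to be of presheaf type. The duality is obtained by restricting the Yoneda embedding of the syntactic category. No description of the classifying topos in terms of models is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

A model $M$ of a geometric theory $\T$ can be finite in a categorical sense, namely that $\Hom(M,-)$ preserves filtered colimits, or in a syntactic sense, namely that it is freely generated by a tuple satisfying a formula. Caramello proved in \cite{OC} that the two notions agree when $\T$ is of presheaf type, that is, classified by a presheaf topos. More precisely, the category $\fp$ of finitely presentable models is then dual to the category of $\T$-irreducible formulae (Theorem 4.3 \cite{OC}). We take this duality, together with the characterization of theories of presheaf type on which it rests (Theorem 3.11 and Corollaries 3.13--3.15 \cite{OC}), as the main result of that paper, and we prove both in full. The criteria given there for other classes of toposes are not treated here.

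The proof in \cite{OC} compares two sites for the classifying topos. It starts from the representation of this topos as $[\fp,\Set]$, which depends on knowing the finitely presentable objects of an ind-completion. This representation has to be made `canonical', as in \cite{Lat}, and the universal model in it has to be computed (Theorem 3.1 \cite{Univ}). The Comparison Lemma then gives a second presheaf representation, and the two are matched by means of Cauchy completions and indecomposable projectives. Lastly, the universal models are followed through the equivalence to see which formula presents which model. To our knowledge, the later accounts (cf.\ \cite{Unif}, \cite{Book} and section 4.2.1 of \cite{Rog}) also reach the finitely presentable models through a second site.

We work instead with models as functors on the syntactic category. A formula is irreducible exactly when the functor it represents is a model, and the Yoneda Lemma then says both that the formula presents this model and that the correspondence is full and faithful. It only remains to see that finitely presentable models are representable, which takes one filtered colimit. None of the results listed in the previous paragraph is used. In fact, the representation $[\fp,\Set]$ and its universal model come out as a corollary.

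The second section contains two lemmas on representable functors, the third the criterion, and the last the duality. The proof of the duality consists of the two lemmas, Theorem \ref{rigid}(i) and Proposition \ref{fp}.

What we contribute is the route; the individual devices are known. The use of retracts in Lemma \ref{retract} and Theorem \ref{rigid}(i) is taken from Theorem 3.11 and Remark 3.12 \cite{OC}, which build on Lemma C2.2.20 \cite{El}. Lemma \ref{cont} is the constant case of the description of points as local pro-objects (cf.\ \cite{GK}). The colimit in Proposition \ref{fp} adapts the classical argument which writes a flat functor as a filtered colimit of representables, and which also underlies the theory of ind-completions (cf.\ \cite{AR}). Closest to our starting point is Theorem 4.1 \cite{Ext}, where a model already known to be presented by a formula is described syntactically. Here that description serves to construct the model.

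Our terminology follows \cite{El}, and results of \cite{OC} are numbered as in its version of July 2009. Sites are small; an essentially small category is tacitly replaced by a small equivalent one. Besides elementary category theory, we use only textbook facts about sheaves and syntactic sites, which are stated in section \ref{criteria}.

\section{Some facts on representable functors}

For an object $c$ of a category $\C$ we write $h^{c}=\C(c,-)$ and $y(c)=\C(-,c)$. A family of arrows into an object of a site $(\C,J)$ \emph{covers} if it generates a $J$-covering sieve.

\begin{definition}
Let $(\C,J)$ be a site.

(i) An object $p$ is \emph{irreducible} if every covering sieve on $p$ contains $1_{p}$; equivalently, if in every family covering $p$ some arrow has a section.

(ii) $J$ is \emph{rigid} if every object is covered by arrows with irreducible domains.

(iii) A functor $\C\to\Set$ is \emph{continuous} if it sends covering families to jointly surjective families.
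\end{definition}

\begin{lemma}\label{cont}
An object $p$ of a site is irreducible if and only if $h^{p}$ is continuous.
\end{lemma}

\begin{proof}
Continuity of $h^{p}$ says that every covering sieve $S$ on an object $c$ contains every arrow $g:p\to c$. Taking $g=1_{p}$ gives irreducibility. Conversely, if $p$ is irreducible then the covering sieve $g^{\ast}(S)$ contains $1_{p}$, that is, $g\in S$.
\end{proof}

\begin{lemma}\label{retract}
If $\C$ has equalizers, then a retract of a representable functor on $\C$, of either variance, is representable.
\end{lemma}

\begin{proof}
Let $i:F\to y(c)$ and $r:y(c)\to F$ satisfy $ri=1$. Then $ir=y(e)$ for an idempotent $e:c\to c$. Let $m:d\to c$ be the equalizer of $e$ and $1_{c}$, and write $e=ms$. Since $msm=m$ and $m$ is monic, $sm=1_{d}$. Hence $r\circ y(m)$ and $y(s)\circ i$ are mutually inverse, and $F\cong y(d)$. We have only used that idempotents split in $\C$; as this condition is self-dual, the covariant case follows too.
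\end{proof}

\section{Criteria for presheaf type}\label{criteria}

We recall from chapter III of \cite{MM} that a morphism of sheaves which is injective and locally surjective is invertible, and that for a subcanonical site $(\C,J)$ the functor $y:\C\to\Sh(\C,J)$ has the following properties.
\begin{itemize}
\item[(S1)] It is full and faithful, and for each sheaf $F$ the arrows $y(c)\to F$, with $c\in\C$, form an epimorphic family.
\item[(S2)] A family in $\C$ covers if and only if its image under $y$ is epimorphic.
\end{itemize}
In a presheaf category, a family is epimorphic if and only if it is jointly surjective at every object.

The two parts of the next result together give Theorem 3.11 \cite{OC}. The second is a case of the Comparison Lemma, which we prove directly; it is not needed for the duality.

\begin{theorem}\label{rigid}
Let $(\C,J)$ be a site and $\Irr$ the full subcategory of its irreducible objects.

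(i) Suppose that $J$ is subcanonical and that retracts of representable sheaves are representable. If $\Sh(\C,J)$ is equivalent to a presheaf topos, then $J$ is rigid.

(ii) If $J$ is rigid, then restriction is an equivalence $\Sh(\C,J)\simeq[\Irr\op,\Set]$.
\end{theorem}

\begin{proof}
(i) Let $u:\C\to[\K\op,\Set]$ be the composite of $y$ with the given equivalence, and let $k\in\K$. By (S1), some arrow $u(c)\to\K(-,k)$ has $1_{k}$ in its image, and so has a section by the Yoneda Lemma. Thus $\K(-,k)\cong u(p_{k})$ for some object $p_{k}$ of $\C$, and
\[
u(c)(k)\;\cong\;\Hom(u(p_{k}),u(c))\;\cong\;h^{p_{k}}(c)
\]
naturally in $c$. So (S2) now reads: \emph{a family covers if and only if every $h^{p_{k}}$ makes it jointly surjective}. The `only if' half shows, by Lemma \ref{cont}, that each $p_{k}$ is irreducible. The `if' half shows that each object $c$ is covered by the family of all arrows $p_{k}\to c$, with $k\in\K$.

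(ii) The restriction functor $\rho:[\C\op,\Set]\to[\Irr\op,\Set]$ has a right adjoint $R$, given by $(RG)(c)=\Hom(\rho\,y(c),G)$, and the counit $\rho RG\to G$ is invertible by the Yoneda Lemma. If $S$ is a covering sieve on $c$ then $\rho S=\rho\,y(c)$ by Lemma \ref{cont}, so that $\Hom(y(c),RG)\to\Hom(S,RG)$ is bijective. Hence $RG$ is a sheaf.

For a sheaf $F$, the unit $F\to R\rho F$ is bijective at the objects of $\Irr$, by a triangular identity. Since every object is covered by objects of $\Irr$, the unit is injective and locally surjective, and therefore invertible.
\end{proof}

\subsection{Syntactic sites}

Let $\T$ be a geometric (resp.\ coherent, regular) theory. Its geometric (resp.\ coherent, regular) syntactic category $\C_{\T}$ has as objects the formulae-in-context $\fc{\vec{x}}{\phi}$ of that fragment, and as arrows the $\T$-provably functional formulae of that fragment, up to $\T$-provable equivalence. A sieve is covering for the syntactic topology $J_{\T}$ if it contains a small (resp.\ finite, one-element) family of arrows $[\theta_{i}]:\fc{\vec{x}_{i}}{\phi_{i}}\to\fc{\vec{x}}{\phi}$ such that $\T$ proves
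\[
\phi\;\vdash_{\vec{x}}\;\bigvee_{i}(\exists\vec{x}_{i})\theta_{i}.
\]
We call such a family a \emph{$\T$-cover}. The following facts are in sections D1.4 and D3.1 of \cite{El}.
\begin{itemize}
\item[(T1)] $\C_{\T}$ is essentially small and has finite limits, $J_{\T}$ is subcanonical, and $\Sh(\C_{\T},J_{\T})$ classifies $\T$. The universal model interprets $\fc{\vec{x}}{\phi}$ as $y(\fc{\vec{x}}{\phi})$.
\item[(T2)] Sending $M$ to the functor $\fc{\vec{x}}{\phi}\mapsto\den{\vec{x}\,.\,\phi}_{M}$ is an equivalence from $\Tmod$ to the full subcategory of $[\C_{\T},\Set]$ on the continuous functors which preserve finite limits.
\end{itemize}

As in Definition 3.1 \cite{OC}, a formula $\fc{\vec{x}}{\phi}$ is \emph{$\T$-irreducible} (in the given fragment) if for each $\T$-cover $([\theta_{i}])_{i}$ of it there are an index $i$ and an arrow $[\theta']:\fc{\vec{x}}{\phi}\to\fc{\vec{x}_{i}}{\phi_{i}}$ such that $\T$ proves $\phi\vdash_{\vec{x}}(\exists\vec{x}_{i})(\theta'\wedge\theta_{i})$. This sequent expresses that $[\theta_{i}]\circ[\theta']$ is the identity. So the $\T$-irreducible formulae are just the irreducible objects of $(\C_{\T},J_{\T})$, and we obtain Corollaries 3.13--3.15 \cite{OC}.

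\begin{corollary}\label{criterion}
A geometric (resp.\ coherent, regular) theory $\T$ is of presheaf type if and only if every formula of that fragment has a $\T$-cover by $\T$-irreducible formulae.
\end{corollary}

\begin{proof}
The condition says that $J_{\T}$ is rigid. By (T1) and Lemma \ref{retract}, both parts of Theorem \ref{rigid} apply to $(\C_{\T},J_{\T})$.
\end{proof}

\section{Finitely presentable models of theories of presheaf type}

Let $(\C,J)$ be a site such that $\C$ has finite limits. By a \emph{model} of it we mean a continuous functor $\C\to\Set$ which preserves finite limits; morphisms of models are natural transformations. Filtered colimits of sets commute with finite limits and preserve joint surjectivity, so the category of models has filtered colimits, computed pointwise. A model $M$ is \emph{finitely presentable} if $\Hom(M,-)$ preserves them.

\begin{proposition}\label{fp}
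If $J$ is rigid, then a model is finitely presentable if and only if it is a representable functor.
\end{proposition}

\begin{proof}
If $h^{p}$ is a model, then $\Hom(h^{p},-)$ is evaluation at $p$, which preserves filtered colimits.

Conversely, let $M$ be a model. Let $\I$ be the category of pairs $(p,a)$ with $p$ irreducible and $a\in M(p)$, an arrow $(p,a)\to(q,b)$ being an arrow $t:q\to p$ of $\C$ with $M(t)(b)=a$. Since $J$ is rigid and $M$ is continuous,
\begin{itemize}
\item[$(\ast)$] for any object $c$, each element of $M(c)$ equals $M(t)(b)$ for some $(q,b)\in\I$ and some $t:q\to c$.
\end{itemize}
The category $\I$ is filtered: a finite (possibly empty) diagram $(p_{j},a_{j})_{j}$ in $\I$ defines an element of $\lim_{j}M(p_{j})\cong M(\lim_{j}p_{j})$, and applying $(\ast)$ to this element gives a cocone. Consider the natural transformation
\[
\varinjlim_{(p,a)\in\I}h^{p}\;\longrightarrow\;M
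\]
which sends $f:p\to c$, at the index $(p,a)$, to $M(f)(a)$. It is surjective by $(\ast)$. For injectivity, represent two elements with the same image by arrows $f,g:p\to c$ at a common index $(p,a)$. Then $M(f)(a)=M(g)(a)$, so $a$ comes from $M(d)$, where $d\to p$ is the equalizer of $f$ and $g$. Now $(\ast)$ gives an arrow $t:(p,a)\to(q,b)$ of $\I$ with $ft=gt$, so the two elements are equal.

By Lemma \ref{cont} these $h^{p}$ are models, so we have written $M$ as a filtered colimit of representable models. If $M$ is finitely presentable, then $1_{M}$ factors through one of them, and $M$ is representable by Lemma \ref{retract}.
\end{proof}

Recall that a formula $\fc{\vec{x}}{\phi}$ \emph{presents} a $\T$-model $M$ if there is a tuple $\vec{\xi}\in\den{\vec{x}\,.\,\phi}_{M}$ such that $f\mapsto f(\vec{\xi})$ is a bijection $\Hom(M,N)\to\den{\vec{x}\,.\,\phi}_{N}$ for every $\T$-model $N$ in $\Set$. From now on $\C_{\T}$ is the geometric syntactic category. The following is Theorem 4.3 \cite{OC}.

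\begin{theorem}\label{main}
For a theory $\T$ of presheaf type, the following hold.

(i) Each finitely presentable $\T$-model in $\Set$ has a presentation by a $\T$-irreducible formula.

(ii) Each $\T$-irreducible formula presents a $\T$-model, and this model is finitely presentable.

(iii) Sending a formula to the model which it presents is an equivalence from the full subcategory $\Irr\subseteq\C_{\T}$ of $\T$-irreducible formulae to $\fp\op$.
\end{theorem}

\begin{proof}
We identify $\T$-models with models of $(\C_{\T},J_{\T})$ by (T2). By Lemma \ref{cont}, the functor $h^{p}$ represented by $p=\fc{\vec{x}}{\phi}$ is a model if and only if $p\in\Irr$. In that case the Yoneda bijection
\[
\Hom(h^{p},N)\;\cong\;N(p)\;=\;\den{\vec{x}\,.\,\phi}_{N}
\]
says that $p$ presents $h^{p}$, with generating tuple $1_{p}$. The functor $p\mapsto h^{p}$ is full and faithful, again by the Yoneda Lemma. Finally, $J_{\T}$ is rigid by Theorem \ref{rigid}(i) and Lemma \ref{retract}. So by Proposition \ref{fp} the finitely presentable models are, up to isomorphism, exactly the $h^{p}$ with $p\in\Irr$.
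\end{proof}

\begin{remark}
The hypothesis on $\T$ was needed only to show that every finitely presentable model is of the form $h^{p}$. Thus part (ii), and the full faithfulness in part (iii), hold for every geometric theory. Note also that an arrow $\theta:q\to p$ of $\Irr$ is sent to the homomorphism $h^{p}\to h^{q}$ which takes the generating tuple $1_{p}$ to $h^{q}(\theta)(1_{q})$. So our equivalence is the dualizing functor of \cite{Univ}, as is the one in \cite{OC}.
\end{remark}

We end by deducing two results on which the original proof relies, namely Theorem 3.1 \cite{Univ} and the irreducibility statement of Theorem 4.1(i) \cite{OC}.

\begin{corollary}
For a theory $\T$ of presheaf type, the following hold.

(i) $\T$ is classified by $[\fp,\Set]$, with a universal model which interprets $\fc{\vec{x}}{\phi}$ as the functor $M\mapsto\den{\vec{x}\,.\,\phi}_{M}$.

(ii) Every formula which presents a $\T$-model is $\T$-irreducible.
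\end{corollary}

\begin{proof}
(i) Theorems \ref{rigid} and \ref{main} give equivalences
\[
\Sh(\C_{\T},J_{\T})\;\simeq\;[\Irr\op,\Set]\;\simeq\;[\fp,\Set].
\]
Since $y(c)(p)=h^{p}(c)$, their composite sends $y(c)$ to the functor $M\mapsto M(c)$, naturally in $c$. The claim now follows from (T1).

(ii) If $c$ presents $M$, then $\Hom(M,-)$ is isomorphic to evaluation at $c$. So $M$ is finitely presentable, and hence is also presented by some $p\in\Irr$. The evaluation functors at $c$ and at $p$ are then isomorphic. By the proof of (i), $y(c)\cong y(p)$, whence $c\cong p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} J. Ad\'amek and J. Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Series 189, Cambridge University Press, 1994.

\bibitem{OC} O. Caramello, One topos, many sites, arXiv:0907.2361 (2009). Published as: Syntactic characterizations of properties of classifying toposes, \emph{Theory Appl. Categ.} 26 (2012), no.~6, 176--193.

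\bibitem{Lat} O. Caramello, Lattices of theories, arXiv:0905.0299 (2009).

\bibitem{Univ} O. Caramello, Universal models and definability, arXiv:0906.3061 (2009).

\bibitem{Unif} O. Caramello, The unification of Mathematics via Topos Theory, arXiv:1006.3930 (2010).

\bibitem{Ext} O. Caramello, Extensions of flat functors and theories of presheaf type, arXiv:1404.4610 (2014).

\bibitem{Book} O. Caramello, \emph{Theories, Sites, Toposes}, Oxford University Press, 2018.

\bibitem{GK} O. Gabber and S. Kelly, Points in algebraic geometry, arXiv:1407.5782 (2014).

\bibitem{El} P. T. Johnstone, \emph{Sketches of an Elephant: a topos theory compendium}, vols.~1 and 2, Oxford Logic Guides 43 and 44, Oxford University Press, 2002.

\bibitem{MM} S. Mac Lane and I. Moerdijk, \emph{Sheaves in geometry and logic}, Springer, 1992.

\bibitem{Rog} M. Rogers, Toposes of Monoid Actions, arXiv:2112.10198 (2021).

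\end{thebibliography}

\end{document}
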